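# Optimal Sample Sizes for Comparing Multiple Samples under Density Ratio Models

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the sample size needed to detect differences among populations linked by a density ratio model. With $m+1$ populations, a basis function of dimension $d$, differences of size $\epsilon$ in total variation and error probability $\delta$, the minimax size of each sample is of order
$$
\frac d\epsilon+\frac{\sqrt{d\log(m/\delta)}+\log(m/\delta)}{\epsilon^2}.
$$
No condition is placed on the baseline distribution, the basis function or the parameters. The bound is attained by a modified dual likelihood ratio test whose level is valid even when the model is wrong. For small $\epsilon$ and large $d$ we also find the exact limiting minimax power. When the density ratios are bounded, a sample unrelated to the hypothesis can supply the whole of the term $d/\epsilon$. Pooling then reduces the required size of the samples under comparison from order $d$ to order $\sqrt d$.

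## 1 Introduction

The paper answers a planning question: how large must independent samples from several connected populations be if every substantial difference among them is to be found? The populations are connected by the density ratio model (DRM)
$$
dF_k(x)=\exp\{\alpha_k+\beta_k^\top q(x)\}\,dF_0(x),\qquad k=1,\dots,m, \tag{1}
$$
where $q$ is a known measurable function into $\mathbb R^d$ and the baseline $F_0$ is unknown. Every exponential family is of this form, and so is case–control sampling from a logistic model (Qin and Zhang, 1997).

Cai, Chen and Zidek (2017), extending Keziou and Leoni-Aubin (2008), studied the dual empirical likelihood ratio (DELR) test under (1). Their aim was to reduce the amount of destructive testing needed to monitor lumber. They obtained chi-square limits under the null and under local alternatives, and showed that extra samples never lower the local power. These results fix $d$, $m$ and $F_0$ and assume exponential moments. Yet the model is attractive because $F_0$ is free, and it is credible only when the basis is rich. A sample size guarantee should therefore hold for all baselines at once and show the cost of the dimension.

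To our knowledge, the best guarantee available in this generality has been of order $d/\epsilon^2$. It follows from uniform convergence over half-spaces; see Bun, Desai and Ferreira Pinto (2026) for this approach. Smaller samples are known to suffice under further structure, as for multinomials (Chan et al., 2014) and for regression with regular designs (Ingster, Tsybakov and Verzelen, 2010; Mukherjee, Pillai and Lin, 2015; Kong and Valiant, 2018). Chardon, Pathak and Zhivotovskiy (2026) removed all design conditions for the logistic likelihood ratio and showed that its worst-case quantiles have order $d\log(en/d)$. To improve on $d/\epsilon^2$, however, one must detect a shift of the statistic that is much smaller than $d$.

We show that the correct order is $d/\epsilon+\sqrt d/\epsilon^2$, with no logarithmic loss, and we find the optimal dependence on $m$ and on the error probability. The difficulty is that a few observations with enormous values of $\beta^\top q$ can conceal a weak signal spread over the others, and it is not known beforehand which observations these are. We handle this with a finite-sample Wilks expansion that needs no regularity condition. Its proof combines the leverage reweighting of Cohen et al. (2015) with the partition theorem of Marcus, Spielman and Srivastava (2015).

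Section 2 reduces the comparison of two samples to a problem about signs. Section 3 introduces the statistic and describes its behaviour under the null and the alternative. The optimal sample size and the exact minimax power are given in Section 4, and pooling is treated in Section 5. All proofs are in the Appendix.

## 2 Paired likelihood under the DRM

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and subscripts indicate dependence on other quantities. Let $\mathrm{TV}(F,G)=\sup_S|F(S)-G(S)|$ and
$$
\Gamma_t=\sqrt{dt}+t .
$$

Consider samples $\{x_{0i}\}$ and $\{x_{1i}\}$ of size $n$ from $F_0$ and $F_1$. Draw independent fair signs $y_i$. Put $(X_i,X_i')=(x_{0i},x_{1i})$ if $y_i=1$, and reverse the order if $y_i=-1$. We call the pairs $(X_i,X_i')$ the *design*. By (1), given the design, the signs are independent with means
$$
\mu_i=\tanh v_i,\qquad v_i=\beta_1^\top\{q(X_i')-q(X_i)\}/2. \tag{2}
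$$
This is the familiar conditional likelihood for matched pairs. Both $F_0$ and $\alpha_1$ have disappeared, and $v=(v_i)$ lies in a known subspace $V\subset\mathbb R^n$ of dimension at most $d$. Moreover,
$$
E|\mu_i|=\mathrm{TV}(F_0\times F_1,\,F_1\times F_0)\ge \mathrm{TV}(F_0,F_1). \tag{3}
$$
If $F_0=F_1$, the signs are fair given the design, and this fact does not rely on (1).

The paired counterpart of the DELR statistic is
$$
2\sup_{w\in V}\sum_i(y_iw_i-\log\cosh w_i).
$$
We modify it in two ways.

## 3 Capped dual likelihood and its properties

First, we replace $\log\cosh$ by Huber's function. The contribution of an observation becomes $\rho(y_iw_i)$, where
$$
\rho(x)=\begin{cases}2x+1/2,&x<-1,\\ x-x^2/2,&|x|\le1,\\ 1/2,&x>1.\end{cases}
$$
This function is concave, nondecreasing and 2-Lipschitz, and $x-x^2/2\le\rho(x)\le1/2$.

Second, we cap the leverages. Let $A\subset\{1,\dots,n\}$ and $0<\eta<1$. By Theorem 2 of Cohen et al. (2015), there are weights $\omega_i\in[0,1]$, $i\in A$, computed from $V$ alone, with the following two properties.

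- The set $T=\{i\in A:\omega_i<1\}$ has at most $d/\eta$ elements.
- The orthogonal projection $P$ of $\mathbb R^A$ onto $W=\{(\omega_iw_i)_{i\in A}:w\in V\}$ has $P_{ii}\le\eta$ for all $i$.

We call this *capping $A$ at $\eta$*. The capped statistic is the value of the concave program
$$
R=R(A,\eta)=2\sup_{w\in W}\sum_{i\in A}\rho(y_iw_i).
$$
In this section all probabilities are conditional on the design, and vectors are restricted to $A$.

**Theorem 1.** *Suppose the signs are fair and $|A|\le4d/\eta^2$. For every $t\ge1$, with probability at least $1-e^{-t}$,*
$$
0\le R-\|Py\|^2\le C(\eta^2d+t).
$$

The quantity $\|Py\|^2$ is the score statistic. A quadratic approximation is thus available for every design, including those for which the maximum likelihood estimator does not exist.

A test based on $R$ at level $\alpha$ rejects when $R$ exceeds the $(1-\alpha)$ quantile of its distribution under fair signs. Theorem 1 and the Hanson–Wright inequality show that the critical value at level $e^{-t}$ is at most
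$$
\operatorname{tr}P+C(\eta^2d+\Gamma_t). \tag{4}
$$

For the alternative, write $K(S)=\sum_{i\in S}\mu_i^2$.

**Theorem 2.** *Suppose (2) holds, and let $s=\sum_{i\in A}\min(\omega_i^2v_i^2,1)$. Then $s\ge K(A\setminus T)$. For every $t\ge1$, with probability at least $1-e^{-t}$,*
$$
R\ge\operatorname{tr}P+c\,(s+\|P\mu\|^2)-C\{\eta K(A)+\Gamma_t\}.
$$

Here $K(A\setminus T)$ plays the part of the noncentrality parameter. It contributes even when $P\mu$ is small, which is when the score statistic is of no use.

## 4 Power properties of the capped test

A single capped statistic may miss a signal that lies on $T$. We therefore examine the capped observations again. Put $A_0=\{1,\dots,n\}$ and $\eta_j=2^{j+2}d/n$. For $j=0,1,\dots$, as long as $\eta_j<1$, carry out the following steps.

1. Cap $A_j$ at $\eta_j$, obtaining the set $T_j$.
2. Cap $A_j'=A_j\setminus T_j$ at $\eta_j$, obtaining the set $T_j'$.
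3. Put $A_{j+1}=T_j\cup T_j'$.

All these sets depend only on the design, and $|A_j|\le2^{-j}n=4d/\eta_j$. The *multistage test* at level $\alpha$ tests with $R(A_j,\eta_j)$ and $R(A_j',\eta_j)$, each at level $2^{-j-2}\alpha$, and rejects if any of these tests does. Its definition involves no unspecified constants.

**Proposition 1.** *Let $\alpha\le1/3$ and $t=\log(1/\alpha)$. For every design, the multistage test has level $\alpha$. Its conditional power is at least $1-\alpha$ whenever*
$$
\|\mu\|_1\ge C\{d+(n\Gamma_t)^{1/2}\}.
$$

Proposition 1 is also a detection bound for logistic regression with an arbitrary fixed design of rank at most $d$.

Now take $m+1$ samples of size $n$. A multiple comparison procedure declares some pairs $\{k,l\}$ to be different. We say that it *succeeds* if it declares no pair with $F_k=F_l$ and every pair with $\mathrm{TV}(F_k,F_l)\ge\epsilon$. Let $n^*$ be the least $n$ with the following property: for each $d$-dimensional basis, some procedure succeeds with probability at least $1-\delta$ under every model (1) with that basis.

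**Theorem 3.** *For all $d,m\ge1$ and $\epsilon,\delta\in(0,1/10]$,*
$$
c\,n^\circ\le n^*\le C\,n^\circ,\qquad
n^\circ=\frac d\epsilon+\frac{\sqrt{d\log(m/\delta)}+\log(m/\delta)}{\epsilon^2}.
$$
*The upper bound is attained by applying the multistage test to each pair at level $\delta/(2m^2)$. The lower bound holds for $q(x)=x$ on $\mathbb R^d$.*

In particular, any hypothesis made of equalities, such as "$\beta_1=0$ and $\beta_2=\beta_3$", can be tested with samples of this size.

**Example 1 (The chi-square calibrated DELR test).** Let $F_0$ be supported on $d+1$ affinely independent points, with mass almost $1/2$ on each of two of them. Let $F_1$ move mass $\epsilon$ from one of these two points to the other. If the remaining mass is small enough, the DELR statistic equals the deviance of a $2\times2$ table with probability close to one. That deviance has mean $O(1+n\epsilon^2)$, while the $\chi_d^2$ critical value has order $d$. For large $d$ this test therefore needs $n\ge cd/\epsilon^2$. Theorem 3 saves a factor of order $\min(1/\epsilon,\sqrt d)$.

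When the second term of $n^\circ$ dominates, the constant can be identified. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. For two samples of size $n$ and a given basis, consider the largest power that a level $\alpha$ test can guarantee over all models (1) with $\mathrm{TV}(F_0,F_1)\ge\epsilon$. Let $\pi^*$ be its infimum over bases of dimension $d$.

**Theorem 4.** *Fix $\alpha\in(0,1)$. Suppose $d\to\infty$, $\epsilon\sqrt d\to0$ and $\sqrt2\,n\epsilon^2/\sqrt d\to\tau\in(0,\infty)$. Then*
$$
\pi^*\to\Phi(\tau-z_\alpha).
$$

**Example 2 (Sample size calculation).** In the regime of Theorem 4, power $0.8$ at the 5% level is guaranteed with $n\approx1.76\sqrt d/\epsilon^2$, and no smaller constant will do. The calculation requires neither a guess of $F_0$ nor an information matrix.

## 5 The effect of pooling

Suppose we test $F_0=F_1$ with two samples of size $n$, and a third sample of size $N\ge n$ is available from $F_2$. We assume (1) for $F_1$ only. We also assume that the density ratio of any two of the three distributions is at most $\kappa$, where $\kappa\ge2$.

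**Theorem 5.** *Let $\epsilon\le1/10$. For every basis, there is a test of $F_0=F_1$ against $\mathrm{TV}(F_0,F_1)\ge\epsilon$ with both error probabilities at most $1/10$, provided that*
$$
n\ge C_\kappa\sqrt d/\epsilon^2\qquad\text{and}\qquad N\ge C_\kappa\,d/\epsilon .
$$
*For $q(x)=x$, the conditions $n\ge c\sqrt d/\epsilon^2$ and $N\ge cd/\epsilon$ are both necessary.*

The two terms of Theorem 3 thus have different meanings. The term $d/\epsilon$ is the cost of not knowing the baseline, and any comparable population can pay it. The term $\sqrt d/\epsilon^2$ must be paid by the populations under comparison. Kong and Valiant (2018) found a related benefit of unlabelled data under moment conditions on the design.

Some comparability is needed. The construction in Appendix A.3 shows that, without it, a third sample of any size leaves the requirement $n\ge cd/\epsilon$ in place.

## 6 Concluding remarks

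We have found the sample size required for multiple comparisons under the DRM, uniformly over all baselines, and the part of it that can be borrowed from other populations.

Since the level of the test does not depend on the model, several bases may be tried together. Suppose nested bases of dimensions $2^l$, $l\ge1$, are used with levels proportional to $l^{-2}$. The upper bound of Theorem 3 then holds for the smallest correct dimension $d$, with $\log(m/\delta)$ replaced by $\log\{m\log(2d)/\delta\}$.

Our results concern equalities between populations, and do not cover general smooth restrictions on the $\beta_k$. We have not determined whether the unmodified DELR statistic becomes optimal under permutation calibration. The constants in Theorems 1–3 and 5 are not optimized, and we report no numerical study.

## Appendix: Proofs

Let $\xi$ have independent centred coordinates, each lying in an interval of length 2, and let $t\ge1$. Each of the following standard bounds holds with probability at least $1-e^{-t}$.

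- Hoeffding's inequality: $\langle a,\xi\rangle\le\|a\|\sqrt{2t}$.
- The Hanson–Wright inequality (Rudelson and Vershynin, 2013): $|\xi^\top H\xi|\le C(\|H\|_F\sqrt t+\|H\|t)$ if $H$ has zero diagonal.
- Talagrand's (1996) inequality: $\Psi(\xi)\le E\Psi(\xi)+C\sqrt t$ if $\Psi$ is convex and 1-Lipschitz.

Adding a constant to $t$ only changes $C$, so we combine a bounded number of such events without comment.

From now on, $H=P-\operatorname{diag}(P)$. Then $\|H\|\le1$, $\|H\|_F^2\le d$, and $\|Py\|^2=\operatorname{tr}P+y^\top Hy$ for every vector of signs $y$. We write $[w]_L$ for the coordinatewise truncation of $w$ to $[-L,L]$, and $s(w)=\sum_i\min(w_i^2,1)$.

### A.1. Proof of Theorem 1

The key lemma says that the very large coordinates of any $w\in W$ are accounted for by few directions. The idea of describing them through their trace on a sparse subset is borrowed from the counting of small cuts by Karger and Stein (1996).

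**Lemma 1.** *Let $r\ge2$ be an integer with $\eta\le1/(25r^3)$. There are vectors $f_i\in W$, $i\in A$, such that every $w\in W$ can be written as $a+b$, where $a$ is a linear combination of at most $s(w)/r$ of the $f_i$, $b\in W$, and $\|b\|^2\le2s(w)$.*

*Proof.* The columns $p_i$ of $P$ satisfy $\|p_i\|^2\le\eta$, and $\sum p_ip_i^\top$ is the identity on $W$. Under exactly these conditions, Corollary 1.5 of Marcus, Spielman and Srivastava (2015) gives a partition $S_1,\dots,S_r$ of $A$ such that each $G_j=\sum_{i\in S_j}p_ip_i^\top$ has norm at most $(r^{-1/2}+\eta^{1/2})^2$. The $G_j$ sum to the identity, so the smallest eigenvalue of each on $W$ is at least
$$
1-\frac{r-1}r(1+\sqrt{r\eta})^2\ge\frac1r-2\sqrt{r\eta}-r\eta\ge\frac1{2r}.
$$

Put $f_i=G_j^{-1}p_i$ for $i\in S_j$. Since $p_i^\top w=w_i$, we have $w=\sum_{i\in S_j}w_if_i$ for every $j$. Choose $j$ with $\sum_{i\in S_j}\min(w_i^2,1)\le s(w)/r$. Let $a$ collect the terms with $|w_i|>1$, and let $b$ collect the others. Then $a$ has at most $s(w)/r$ terms. The linear map $(x_i)_{i\in S_j}\mapsto\sum x_if_i$ has squared norm $\|G_j^{-1}\|\le2r$, so $\|b\|^2\le2s(w)$. ∎

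*Proof of Theorem 1.* The lower bound follows by taking $w=Py$ and using $\rho(x)\ge x-x^2/2$.

For the upper bound, put $N=|A|$, $L=640$ and $\lambda_0=C_0(\eta^2d+t)$, with $C_0\ge1$ to be chosen. Since $R\le N\le4d/\eta^2$, we may assume that $\lambda_0<N$ and that $\eta$ is below any prescribed absolute constant. Let $r=\lfloor(25\eta)^{-1/3}\rfloor$, $u=Py$ and $\bar u_i=|u_i|\,1(|u_i|>1/2)$.

*Step 1: a deterministic bound.* Write an arbitrary element of $W$ as $u+w$. Decompose $w=a+b$ by Lemma 1, and put $g=[a]_L+b$. We claim that, for each $i$,
$$
\rho\{y_i(u_i+w_i)\}\le y_iu_i-\frac{u_i^2}2+(y_i-u_i)g_i-\frac{\min(w_i^2,1)}8+20\Big(L\bar u_i^2+\frac{b_i^2}L\Big). \tag{5}
$$

Suppose first that $|u_i|\le1/2$ and $|b_i|\le L/2$. Either $g_i=w_i$, or the two have the same sign and $L/2\le|g_i|\le|w_i|$. The function $\rho$ is nondecreasing and is constant on $[1,\infty)$. In both cases, therefore,
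$$
\rho\{y_i(u_i+w_i)\}\le\rho\{y_i(u_i+g_i)\},\qquad \min(g_i^2,1)=\min(w_i^2,1).
$$
For $|p|\le1/2$, the convex function $x\mapsto\rho(p)+(1-p)x-\rho(p+x)$ equals $x^2/2$ on $[-1/2,1/2]$. Hence it is at least $\min(x^2,1)/8$ everywhere. Taking $p=y_iu_i$ and $x=y_ig_i$ gives (5).

Otherwise, $\nu=\max(1,|u_i|,|b_i|/L)$ satisfies $\nu^2\le4(\bar u_i^2+b_i^2/L^2)$. The left side of (5) is at most $1/2$, and
$$
\tfrac12+|u_i|+\tfrac12u_i^2+(1+|u_i|)(L+|b_i|)+\tfrac18\le5L\nu^2 .
$$
This proves (5) in the remaining case.

We now sum (5) over $i$. Since $\langle y,u\rangle=\|u\|^2$, $\langle y-u,b\rangle=0$ and $20\|b\|^2/L\le s(w)/16$, we obtain
$$
\sum_i\rho\{y_i(u_i+w_i)\}\le\frac{\|u\|^2}2+\langle(I-P)y,[a]_L\rangle-\frac{s(w)}{16}+20L\|\bar u\|^2. \tag{6}
$$

*Step 2: a uniform bound for the linear term.* Consider $\lambda=2^l\lambda_0\le2N$, with $l=0,1,\dots$. Let $\mathcal A_\lambda$ consist of the vectors $[a]_L$ of norm at most $2L\sqrt\lambda$ for which $a$ is a combination of at most $\ell=\lfloor\lambda/r\rfloor$ of the $f_i$. We show that, with probability at least $1-e^{-t}$,
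$$
\langle(I-P)y,h\rangle\le\lambda/32\qquad\text{for all such }\lambda\text{ and all }h\in\mathcal A_\lambda. \tag{7}
$$

The case $\ell=0$ is trivial. Otherwise, round the coordinates of $h$ down to multiples of $\Delta=\lambda/(64N)$. This changes the inner product by at most $N\Delta=\lambda/64$. The rounded vector has norm at most $3L\sqrt\lambda$.

Once the $\ell$ vectors $f_i$ are chosen, the rounded vector is determined by the position of the coefficient vector relative to at most $M=\lfloor 3LN/\Delta\rfloor$ fixed half-spaces of $\mathbb R^\ell$. By Sauer's lemma there are at most $(eM/\ell)^\ell$ such patterns. We also have $\ell\ge\lambda/(2r)$ and $N/\lambda\le4\eta^{-4}\le Cr^{12}$. So the logarithm of the number of rounded vectors is at most
$$
\ell\log(eN/\ell)+\ell\log(eM/\ell)\le C\lambda\,r^{-1}\log r .
$$

By Hoeffding's inequality, a given rounded vector has inner product above $\lambda/64$ with probability at most $e^{-c\lambda}$. For small $\eta$, the union over all rounded vectors therefore has probability at most $e^{-c\lambda/2}$. Summing over $\lambda$ and taking $C_0$ large gives (7).

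Given $w$, take the smallest $\lambda=2^l\lambda_0$ with $\lambda\ge s(w)$. Then $\lambda\le\max\{\lambda_0,2s(w)\}\le2N$. Also $[a]_L\in\mathcal A_\lambda$, because
$$
\|[a]_L\|\le\|[w]_L\|+\|b\|\le(L+\sqrt2)\sqrt{s(w)}.
$$
By (7), the two middle terms on the right of (6) total at most $\lambda_0/32$.

*Step 3: the large fitted values.* Let $\Psi(y)$ be the distance from $Py$ to the cube $[-1/4,1/4]^A$. It is convex and 1-Lipschitz, and $\|\bar u\|\le2\Psi(y)$. Each $u_i$ is a Rademacher sum of variance $P_{ii}$, so
$$
E\Psi^2\le4^4\sum_iEu_i^6\le C\sum_iP_{ii}^3\le C\eta^2d .
$$
Talagrand's inequality gives $\|\bar u\|^2\le C(\eta^2d+t)$ with probability at least $1-e^{-t}$. Substituting into (6) completes the proof. ∎

### A.2. Proof of Theorem 2

Put $\xi=y-\mu$, $w=(\omega_iv_i)\in W$ and $g=[w]_1$, so that $\|g\|^2=s$. The inequality $|\tanh x|\le\min(|x|,1)$ gives $s\ge K(A\setminus T)$. Since $|w_i|\le|v_i|$ and the signs agree, $\mu_ig_i\ge\tanh(1)\,g_i^2$.

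Let
$$
D=\sum_iD_i,\qquad D_i=(|w_i|-1)_+\,1(y_iw_i<0).
$$
We have $\Pr(y_iw_i<0)\le e^{-2|w_i|}$, and at most $s$ indices have $|w_i|>1$. Hence $Ee^D\le\exp(e^{-2}s)$, and $D\le e^{-2}s+t$ with probability at least $1-e^{-t}$.

Take any $u\in W$ and $\theta>0$. Because $\rho$ is nondecreasing and 2-Lipschitz,
$$
\rho\{y_i(u_i+\theta w_i)\}\ge\rho\{y_i(u_i+\theta g_i)\}-2\theta D_i.
$$
Using $\rho(x)\ge x-x^2/2$, we conclude that
$$
R\ge2\langle y,u+\theta g\rangle-\|u+\theta g\|^2-4\theta D. \tag{8}
$$

With $u=Py$, the right side of (8) equals
$$
\|Py\|^2+2\theta\langle\mu,g\rangle-2\theta\langle P\mu,g\rangle+2\theta\langle\xi,(I-P)g\rangle-\theta^2s-4\theta D .
$$
Now use $2\theta\langle P\mu,g\rangle\le\|P\mu\|^2/4+4\theta^2s$ and Hoeffding's inequality. For $\theta=1/10$, the coefficient of $s$ is $2\theta\tanh1-4\theta e^{-2}-5\theta^2>0.04$. Therefore, with probability at least $1-2e^{-t}$,
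$$
R\ge\|Py\|^2-\|P\mu\|^2/4+cs-Ct.
$$

Finally,
$$
\|Py\|^2=\operatorname{tr}P+\mu^\top H\mu+2\langle\xi,H\mu\rangle+\xi^\top H\xi,
$$
where $\mu^\top H\mu\ge\|P\mu\|^2-\eta K(A)$ and $\|H\mu\|^2\le2\|P\mu\|^2+2\eta K(A)$. The Hoeffding and Hanson–Wright inequalities give, with probability at least $1-2e^{-t}$,
$$
\|Py\|^2\ge\operatorname{tr}P+\|P\mu\|^2/2-C\{\eta K(A)+\Gamma_t\}.
$$
The theorem follows. ∎

### A.3. Proofs of Proposition 1 and Theorem 3

**Lemma 2.** *Let $\mu\in[-1,1]^n$, $B\ge1$ and $\Gamma>0$. Suppose that at every stage $j$, both $(A,T)=(A_j,T_j)$ and $(A,T)=(A_j',T_j')$ satisfy*
$$
K(A\setminus T)\le B\{\eta_jK(A)+\eta_j^2d+(j+1)\Gamma\}. \tag{9}
$$
*Then $\|\mu\|_1\le CB^2\{d+(n\Gamma)^{1/2}\}$.*

*Proof.* Note that $A_j\setminus A_{j+1}=A_j'\setminus T_j'$ and $K(A_j)\le\|\mu\|_1$. Applying (9) twice gives
$$
K(A_j\setminus A_{j+1})\le2B^2\{\eta_j^2(\|\mu\|_1+d)+(j+1)\Gamma\}.
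$$
At most $4d$ indices remain after the last stage. Moreover,
$$
\sum_j|A_j|^{1/2}\eta_j\le\sum_j(4d\eta_j)^{1/2}\le C\sqrt d,\qquad
\sum_j\{(j+1)|A_j|\}^{1/2}\le C\sqrt n.
$$
The Cauchy–Schwarz inequality on each set $A_j\setminus A_{j+1}$ now yields
$$
\|\mu\|_1\le4d+CB\big[\{d(\|\mu\|_1+d)\}^{1/2}+(n\Gamma)^{1/2}\big].
$$
Solving for $\|\mu\|_1$ proves the lemma. ∎

*Proof of Proposition 1.* The levels of the component tests sum to at most $\alpha$. By (4), each critical value at stage $j$ is at most $\operatorname{tr}P+C\{\eta_j^2d+(j+1)\Gamma_t\}$. Take $B$ to be a large absolute constant. If (9) fails for some set with $\Gamma=\Gamma_t$, then Theorem 2 shows that its statistic exceeds the critical value with probability at least $1-\alpha$. Under the stated condition on $\|\mu\|_1$, Lemma 2 provides such a set. ∎

*Proof of the upper bound in Theorem 3.* Any two populations satisfy (1) with either one as baseline. If their distance is at least $\epsilon$, then (3) and the Chernoff bound give $\|\mu\|_1\ge n\epsilon/2$, except with probability $e^{-n\epsilon/8}$. For $n\ge Cn^\circ$, this probability is at most $\alpha=\delta/(2m^2)$, and Proposition 1 applies. Each of the at most $m^2$ pairs is thus handled wrongly with probability at most $2\alpha$. ∎

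*Proof of the lower bound in Theorem 3.* We use two constructions with $q(x)=x$.

**(a) The terms in $\epsilon^{-2}$.** We use the prior of Paninski (2008). Let $b=\lfloor(d+1)/2\rfloor$, and let $F$ be uniform on $b$ pairs of points, all $2b$ of them affinely independent. For $\sigma\in\{\pm1\}^b$, let $F^\sigma$ give masses $(1\pm2\epsilon\sigma_l)/(2b)$ to the $l$th pair. Then $F^\sigma$ is an exponential tilt of $F$ at distance $\epsilon$.

For $k=1,\dots,m$, let $E_k$ be the event that the declared pairs are exactly those containing $k$. These events are disjoint. So when all populations equal $F$, some $E_k$ has probability at most $\delta/m$. When only population $k$ is changed to $F^\sigma$, the same event has probability at least $1-\delta$.

Let $\Lambda$ be the likelihood ratio averaged over uniform $\sigma$, and let $\sigma'$ be an independent copy of $\sigma$. By the Cauchy–Schwarz inequality,
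$$
\frac{(1-\delta)^2m}\delta\le E\Lambda^2=E\Big(1+\frac{4\epsilon^2\langle\sigma,\sigma'\rangle}b\Big)^n
\le\cosh^b\!\Big(\frac{4n\epsilon^2}b\Big)
\le\exp\Big\{\min\Big(\frac{8n^2\epsilon^4}b,\,4n\epsilon^2\Big)\Big\}.
$$
Hence $n\epsilon^2\ge c\{\sqrt{d\log(m/\delta)}+\log(m/\delta)\}$.

**(b) The term $d/\epsilon$.** By (a), we may assume that $d\ge4$. We hide the signal behind an unknown linear dependence among the coordinates. Unknown covariance is a known obstruction in regression (Verzelen and Gassiat, 2018).

Put $p=d-2$ and write $x=(x',x'',x''')\in\mathbb R^p\times\mathbb R\times\mathbb R$. Given $g\in\mathbb R^p$ and $M>0$, define $G_0$ as follows. With probability $1-6\epsilon$, set $x=0$. Otherwise set
$$
x=(Z,\;Y+Mg^\top Z,\;0).
$$
Here $Z\sim N(0,I_p)$ and, independently, $Y$ equals $\log2$ with probability $1/3$ and $-\log2$ with probability $2/3$. Let $dG_1=\exp(x''-Mg^\top x')\,dG_0$. This tilt merely exchanges the two probabilities for $Y$. Thus $\mathrm{TV}(G_0,G_1)=2\epsilon$ and $1/2\le dG_1/dG_0\le2$.

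Draw $g\sim N(0,I_p)$ once, and take $N$ observations, each from $G_0$ or $G_1$. The set of nonzero observations and their vectors $Z$ have the same law under every such assignment. By Markov's inequality, there are at most $p$ nonzero observations, except with probability $6N\epsilon/p$. In that case their vectors $Z$ are linearly independent almost surely. Given these vectors, the variables $g^\top Z$ have a nondegenerate normal distribution. As $M\to\infty$, adding the bounded variables $Y$ to $Mg^\top Z$ changes the joint law by $o(1)$ in total variation. The laws of the data under any two assignments are therefore within $6N\epsilon/p+o(1)$ of each other.

To include the other populations, mix $G_0$ and $G_1$ with the same small mass at the point $(0,0,1)$, obtaining $F_0$ and an alternative for $F_1$. Let $F_2,\dots,F_m$ be tilts of $F_0$ by $\exp(M'x''')$. As $M'\to\infty$, their samples consist only of this point with probability tending to one, whatever their sizes. Success when $F_1=F_0$ and success under the alternative together require $1-2\delta\le12n\epsilon/p$. ∎

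### A.4. Proof of Theorem 4

*Attainability.* Fix a small $\gamma>0$. The symbol $\gamma'$ denotes quantities that tend to zero with $\gamma$, and constants may depend on $\tau$ and $\alpha$. The assumptions give $d=o(n\epsilon)$ and $n\sqrt d\le C(n\epsilon)^2$.

Cap $A=\{1,\dots,n\}$ at $\eta=d/(\gamma n)=o(d^{-1/2})$, so that $|T|\le\gamma n$. Theorem 1 applies for large $d$. We reject if any of the following three tests does:

- the test based on $R=R(A,\eta)$, at level $\alpha-2\gamma$;
- the multistage test on all pairs, at level $\gamma$;
- the multistage test on the pairs in $T$, at level $\gamma$.

Let $\bar\epsilon=\mathrm{TV}(F_0,F_1)\ge\epsilon$, $S=\{dF_1/dF_0>1\}$ and $\zeta_i=1(X_i'\in S)-1(X_i\in S)$. Then $\mu_i\zeta_i\in[0,1]$, $E\mu_i\zeta_i=\bar\epsilon$ and $E\zeta_i^2\le(1+\bar\epsilon^2)/2$. Since $n\epsilon\to\infty$, with probability tending to one uniformly over the alternatives,
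$$
\sum_i\mu_i\zeta_i\ge(1-\gamma)n\bar\epsilon,\qquad
\sum_i\zeta_i^2\le(1+\gamma)n(1+\bar\epsilon^2)/2. \tag{10}
$$

Condition on any sequence of designs satisfying (10). By Proposition 1, the conditional power is at least $1-\gamma$ unless
$$
\|\mu\|_1\le C_\gamma n\epsilon,\qquad\sum_{i\in T}|\mu_i|\le\gamma'n\epsilon .
$$
We may assume these bounds, which give $\eta\|\mu\|_1=o(\sqrt d)$. By Theorem 2 and (4), we may likewise assume that $s+\|P\mu\|^2\le C_\gamma\sqrt d$.

Let $I=\{i\notin T:|\mu_i|\le\gamma\}$. The indices outside $I\cup T$ contribute at most $s/\gamma=o(n\epsilon)$ to $\|\mu\|_1$. Hence $\sum_{i\in I}\mu_i\zeta_i\ge(1-\gamma')n\bar\epsilon$. By (10) and the Cauchy–Schwarz inequality,
$$
K(I)\ge(1-\gamma')\frac{2n\bar\epsilon^2}{1+\bar\epsilon^2}\ge(1-\gamma')\,\tau\sqrt{2d}. \tag{11}
$$

Now apply (8) with $u=P\xi$ and $\theta=1$. The terms linear in $\xi$ have variance $O(\sqrt d)$, and $\operatorname{Var}D\le Cs$. Therefore
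$$
R\ge\|P\xi\|^2+\sum_i(2\mu_ig_i-g_i^2-4ED_i)-o_p(\sqrt d).
$$
Every summand is nonnegative, because $2\tanh1-1>1/2$, while $D_i=0$ if $|w_i|\le1$ and $4ED_i\le2e^{-3}$ otherwise. For $i\in I$, the summand is $\mu_i^2-(v_i-\mu_i)^2\ge(1-\gamma)\mu_i^2$. The sum is therefore at least $(1-\gamma')\tau\sqrt{2d}$, by (11).

Couple $y$ coordinatewise with fair signs $y^0$ so that $\Pr(y_i\ne y_i^0)=|\mu_i|/2$. We have $E|\xi_i^2-1|\le3|\mu_i|$ and $E(\xi_i-y_i^0)^2\le2|\mu_i|$. Since $\sum_jH_{ij}^2\le\eta$, it follows that
$$
E\Big|\sum_iP_{ii}\xi_i^2-\operatorname{tr}P\Big|\le3\eta\|\mu\|_1,\qquad
E\{(\xi-y^0)^\top H(\xi+y^0)\}^2\le C\eta\|\mu\|_1.
$$
Thus $\|P\xi\|^2=\operatorname{tr}P+y^{0\top}Hy^0+o_p(\sqrt d)$.

Pass to a subsequence on which $\operatorname{tr}P/d\to\vartheta\in[0,1]$. Then $\|H\|_F^2/d\to\vartheta$. A Rademacher quadratic form with zero diagonal is asymptotically normal when $\|H\|/\|H\|_F\to0$ (de Jong, 1987). Hence $y^{0\top}Hy^0/\sqrt{2d}\to N(0,\vartheta)$ in distribution, the case $\vartheta=0$ following from Chebyshev's inequality. By Theorem 1, the critical value of $R$ is
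$$
\operatorname{tr}P+\{z_{\alpha-2\gamma}\sqrt\vartheta+o(1)\}\sqrt{2d}.
$$
As $\vartheta\le1$, the limiting power is at least $\Phi\{(1-\gamma')\tau-z_{\alpha-2\gamma}\}$. Letting $\gamma\to0$ gives $\liminf\pi^*\ge\Phi(\tau-z_\alpha)$.

*Impossibility.* Take $b=d+1$ affinely independent points, and put $n'=(1+\gamma)n$ and $\epsilon'=(1+\gamma)\epsilon$. Observe independent Poisson counts from the two populations at each point. Under the null, their means are $n'/b$. Under the alternative, their means are $n'(1-\epsilon'\sigma_l)/b$ and $n'(1+\epsilon'\sigma_l)/b$, where the $\sigma_l$ are independent fair signs with average $\bar\sigma$.

The normalized means define two distributions that satisfy (1) and are at distance at least $\epsilon'(1-\bar\sigma^2)$. With probability tending to one, this distance exceeds $\epsilon$ and both total counts exceed $n$. Any test for the original problem therefore yields a test for the Poisson problem, with the same level and guaranteed power up to $o(1)$.

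The likelihood ratio, averaged over the signs, is a product of $b$ independent copies of a variable $\Lambda$. Put $a=2n'\epsilon'^2/b\to0$. For $k\le4$, the Poisson generating function gives, under the null,
$$
E\Lambda^k=E\exp\{a(e_2+\epsilon'^2e_4)\}=1+\binom k2\frac{a^2}2+o(a^2),
$$
where $e_2$ and $e_4$ are the elementary symmetric polynomials in $k$ independent fair signs. Consequently,
$$
b\operatorname{Var}\Lambda\to\tau_\gamma^2:=(1+\gamma)^6\tau^2,\qquad b\,E(\Lambda-1)^4\to0.
$$
By Lyapunov's theorem and a second-order expansion of the logarithm, the log likelihood ratio converges to $N(-\tau_\gamma^2/2,\tau_\gamma^2)$ under the null. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\tau_\gamma-z_\alpha)$. Let $\gamma\to0$. ∎

### A.5. Proof of Theorem 5

*Necessity.* Use construction (a) of A.3 with $F_2=F_0$. Then use construction (b) with $F_0=F_2=G_0$, without the additional point mass, for a total of $N+2n\le3N$ observations. All density ratios are at most 2.

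*Sufficiency.* Put $\pi=n/(2N)$. Draw $N$ independent labels $y_i$, equal to $-1$, $1$ and $0$ with probabilities $\pi/2$, $\pi/2$ and $1-\pi$. Attach to each label an unused observation $x_i$ from $F_0$, $F_1$ or $F_2$, respectively. A sample is exhausted with probability at most $2e^{-cn}$, and in that case we accept the null. Apart from this event, we may treat the $(x_i,y_i)$ as independent and identically distributed.

Given the $x_i$, the labels are independent, with
$$
Ey_i^2=\pi_i\in[\pi/\kappa,\kappa\pi],\qquad Ey_i=\nu_i=\pi_i\mu_i,\qquad\mu_i=\tanh v_i,
$$
where $v_i=\{\alpha_1+\beta_1^\top q(x_i)\}/2$. The vector $v$ lies in a known space of dimension at most $d+1$, and $|v_i|\le C_\kappa|\mu_i|$. Under the alternative, $E|\mu_i|\ge\epsilon/\kappa$. Hence $\|\mu\|_1\ge N\epsilon/(2\kappa)$ with probability at least $0.99$.

Form the stages of Section 4, with $N$ and $d+1$ in place of $n$ and $d$. For each set at stage $j$, reject if
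$$
U=y^\top Hy>20(j+1)\hat\sigma,\qquad\hat\sigma^2=2\sum_{i,l}H_{il}^2y_i^2y_l^2 .
$$
Under the null, given the $x_i$ and $|y_i|$, the statistic $U$ has mean zero and variance $\hat\sigma^2$. By Chebyshev's inequality, the overall level is below $0.01$.

Let $B_\kappa$ be large, and apply Lemma 2 with $\Gamma=\sqrt d/\pi$. Under the stated conditions on $n$ and $N$, some set satisfies
$$
K(A\setminus T)>B_\kappa\{\eta_jK(A)+(j+1)\sqrt d/\pi\}. \tag{12}
$$
For this set, put $w=(\omega_iv_i)$. Then $\langle\nu,w\rangle\ge c_\kappa\pi\|w\|^2$ and $\|w\|^2\ge K(A\setminus T)$. Therefore $\|P\nu\|^2\ge c_\kappa\pi^2K(A\setminus T)$.

Direct calculation gives
$$
EU\ge\|P\nu\|^2-\kappa^2\pi^2\eta_jK(A),\qquad E\hat\sigma^2\le C_\kappa\pi^2d,
$$
$$
\operatorname{Var}U\le C_\kappa\big[\pi\{\|P\nu\|^2+\pi^2\eta_jK(A)\}+\pi^2d\big].
$$
By (12), for large $B_\kappa$ we have $EU\ge\|P\nu\|^2/2$, and $EU$ exceeds any fixed multiple of both $(\operatorname{Var}U)^{1/2}$ and $(j+1)(E\hat\sigma^2)^{1/2}$. The Chebyshev and Markov inequalities then give conditional power at least $0.95$. The unconditional power is at least $0.9$. ∎
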